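# Relations among descendent vertex functions, and the Bethe algebra of any quiver variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all linear relations among the K-theoretic descendent vertex functions of a Higgs branch with smooth abelianization. The answer is explicit and independent of the stability condition. We do not assume isolated fixed points, equivariant formality or Kirwan surjectivity. As a consequence we obtain a presentation of the quasimap quantum K-theory ring of every Nakajima quiver variety.

## 1. Introduction

### 1.1. Previous results

Let $X$ be the symplectic quotient of $T^*N$ by a reductive group $G$. Each virtual representation $\tau$ of $G$ gives a descendent vertex function $V^\tau$ [O1]. These functions span the quantum $q$-difference module of $X$. Its limit at $q=1$ is the Bethe algebra, the quantum K-theory ring of [PSZ, KPSZ].

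Presentations are known for cotangent bundles of flag varieties [PSZ, KPSZ] and for hypertoric varieties [SZ]. The most general ones I know are Zhou's [Z, §§7–8]. He presents both objects by means of the virtual Coulomb branch and deduces their invariance under wall-crossing, conjectured in [DS].

Besides smoothness of $X$ and of its abelianization, Zhou assumes equivariant formality, Kirwan surjectivity and **isolated torus fixed points**. The last assumption excludes most quiver varieties. His argument also inverts the classes $1-\hbar s^\alpha$, for roots $\alpha$, in localized K-theory. This is a further restriction: on $\operatorname{Hilb}^4(\mathbb C^2)$, one of these classes vanishes at the partition $(2,2)$.

For arbitrary quiver varieties, the quantum difference equation is computed in [OS], and the Bethe equations are derived from integral solutions in [AO]. Zhu [Zh], extending [Sm], proves that capped vertex functions are rational. For general $G$, Okounkov [O2] computes the monodromy between different stability conditions. These results do not give the relations among descendents.

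In cohomology, at the Calabi–Yau specialization, Dinkins, Karpov and Krylov [DKK] match those relations with trace relations of the Coulomb branch. They treat ADE quivers with minuscule framing and the Jordan quiver, where fixed points are again isolated. They point out that the relations are difficult to compute explicitly.

### 1.2. Setting

Let $G$ be a connected complex reductive group of rank $r$. Fix a maximal torus $T_G$, with character lattice $\Xi$, cocharacter lattice $\Lambda$, roots $\Phi\supset\Phi_+$ and Weyl group $W$. Put $2\rho=\sum_{\alpha>0}\alpha$.

Let $T$ be a torus with a character $\hbar$. Let $N$ be a representation of $G\times T$ with weights $x_i=a_is^{\chi_i}$, where $a_i$ is a character of $T$ and $\chi_i\in\Xi$. Put
$$M=N\oplus\hbar^{-1}N^*,\qquad \mu:M\to\hbar^{-1}\mathfrak g^*,\qquad Z=\mu^{-1}(0),\qquad X=X_\theta=Z^{ss}/G .$$
Here $\mu$ is the moment map and $\theta$ is a character of $G$. A point $m$ is semistable if $\langle\theta,\lambda\rangle\ge0$ for every cocharacter $\lambda$ of $G$ for which $\lim_{t\to0}\lambda(t)m$ exists.

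We assume throughout:

* **(H1)** $\theta$ lies in the $\mathbb Q$-span of the $\chi_i$, and every set of $\chi_i$ whose $\mathbb Q$-span contains $\theta$ generates $\Xi$.
* **(H2)** $\hbar\ne1$, and some central cocharacter $\sigma$ of $G\times T$ satisfies $\hbar\circ\sigma=1$ and $M^\sigma=0$.

Condition (H1) says that the abelianization is nonempty and is the quotient of a free action. This is Zhou's smoothness assumption on the abelianization. Condition (H2) holds whenever $T$ contains the scalings of $N$ and of $N^*$, which can always be arranged.

**Every nonempty Nakajima variety with generic stability is covered.** The nonzero $\chi_i$ are the edges of a graph whose vertices are the Chern roots and one framing vertex. Move $\theta$ within its chamber so that $\theta\cdot\beta\neq0$ for all dimension vectors $0<\beta\le\mathbf v$. A set of edges whose span contains $\theta$ then connects every vertex to the framing vertex, which gives (H1). Condition (H2) holds for the full torus. For a quiver without loops it holds for every $T$ with $\hbar\ne1$: take $\sigma$ generic in the centre of $G$.

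Let $k=\mathbb Q[\operatorname{char}T]$, and let $F$ be an algebraic closure of its fraction field. Put $K(X)=K_0^T(X)\otimes_{R(T)}F$. Let $\Gamma$ be the image of $\Lambda$ in $\operatorname{Hom}(\operatorname{char}G,\mathbb Z)$, and write $z^d$ for the monomial attached to the image of $d\in\Lambda$.

Let $\mathcal N=\mathcal N_\theta$ be the ring of series $\sum_{\gamma\in\Gamma}c_\gamma z^\gamma$ over $F(q)$ with finitely many terms below each value of $\langle\theta,\gamma\rangle$. We write $O(z)$ for terms with $\langle\theta,\gamma\rangle>0$.

We normalize the vertex function by $V_\theta^\tau=\tau|_X+O(z)$ and extend it $\mathcal N$-linearly in $\tau$. In terms of the Kähler parameter $Q$ of [Z],
$$z^d=Q^d(-q^{1/2}\hbar^{-1/2})^{\langle\det N,d\rangle}.$$

### 1.3. The relations

Form a list of triples $(\chi_j,u_j,v_j)$, one for each weight of $N$ and one for each positive root:
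$$(\chi_i,\ x_i,\ \hbar x_i),\qquad(\alpha,\ \hbar s^\alpha,\ \hbar^{-1}s^\alpha).$$
The index $j$ always runs over this enlarged list. A *circuit* is a primitive $\lambda\in\Lambda$ such that $\lambda^\perp$ is spanned by some of the $\chi_j$. There are finitely many circuits. For a quiver, each is, up to sign, the indicator vector of a set of Chern roots.

For $\lambda\in\Lambda$ put
$$e_\lambda=\prod_{\langle\chi_j,\lambda\rangle>0}(1-v_j)\prod_{\langle\chi_j,\lambda\rangle<0}(1-u_j),\qquad \zeta^\lambda=\hbar^{\langle2\rho,\lambda\rangle}z^\lambda,$$
$$\operatorname{rel}_\lambda(f)=e_{-\lambda}(s)\,f(s)-\zeta^\lambda\, e_\lambda(s)\,f(q^\lambda s).$$
Here $f(q^\lambda s)$ denotes the substitution $s^\chi\mapsto q^{\langle\chi,\lambda\rangle}s^\chi$.

Let $n_\lambda=\dim N^{\lambda>0}-\dim\mathfrak g^{\lambda>0}$. Let $\mathcal O$ be the ring $k[q^{\pm1}][\Gamma]$ with the elements
$$1-q^{a}\hbar^{n_\lambda}z^\lambda\qquad(a\in\mathbb Z,\ \lambda\text{ a circuit})\tag{1}$$
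inverted. Lemma 1(b) below shows that $\mathcal O\subset\mathcal N_\theta$. Define
$$J=\operatorname{span}_{\mathcal O}\{\operatorname{rel}_\lambda(s^m):\lambda\text{ a circuit},\ m\in\Xi\}\subset\mathcal O[s^{\pm1}],$$
$$\delta=\prod_{\alpha>0}(1-s^\alpha),\qquad \Delta=(1-\hbar)^r\prod_{\alpha\in\Phi}(1-\hbar s^\alpha).$$

Fix $\eta\in\Xi_{\mathbb Q}^W$ with $\langle\eta,\lambda\rangle\notin\mathbb Z$ for all circuits. A small multiple of $\theta$ will do, and we keep $\eta$ fixed when $\theta$ varies. Put
$$\nabla=\eta+\sum_j[0,1]\chi_j .$$
For a ring $A$, let $A[\nabla]$ be the $A$-span of the monomials $s^m$ with $m\in\nabla\cap\Xi$.

### 1.4. Results

**Theorem A.** *Assume (H1) and (H2).*

1. *We have $\mathcal O[s^{\pm1}]=\mathcal O[\nabla]\oplus J$. The projection $\operatorname{red}$ onto $\mathcal O[\nabla]$ is computed by a terminating division algorithm.*

2. *For $\tau\in\mathcal O[s^{\pm1}]^W$,*
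$$V_\theta^\tau=0\iff\delta\Delta\tau\in J .$$
*Thus the $\mathcal O$-module spanned by the descendent vertex functions is*
$$\mathcal O[s^{\pm1}]^W/\{\tau:\delta\Delta\tau\in J\}.$$
*The same holds with $\mathcal N_\theta$ in place of $\mathcal O$.*

3. *There is a subspace $E\subset F[\nabla]$, independent of $\theta$, and for each $\theta$ an isomorphism $\Psi_\theta(z):E\otimes\mathcal N_\theta\to K(X_\theta)\otimes\mathcal N_\theta$, such that*
$$V^\tau_\theta=\Psi_\theta(\operatorname{red}(\delta\Delta\tau)),\qquad s^\xi\,\Psi_\theta(q^\xi z)=\Psi_\theta(z)A_\xi(z)\quad(\xi\in\operatorname{char}G).$$
*The operator $A_\xi(f)=\operatorname{red}(s^\xi f)$ is independent of $\theta$. It is rational in $z$, with poles on the Kähler torus only along the divisors (1).*

Since $J$ does not involve $\theta$, part 2 gives wall-crossing invariance. For any $\theta,\theta'$ satisfying (H1), the rule $V_\theta^\tau\mapsto V_{\theta'}^\tau$ is an isomorphism between the modules spanned over the non-localized ring $k[q^{\pm1}][\Gamma]$. It commutes with the difference operators $V(z)\mapsto s^\xi V(q^\xi z)$.

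Now let $\widehat V^\tau$ be the capped vertex. Let $\mathcal P_0\subset\mathcal N_\theta$ be the ring of series $c_0+O(z)$ with coefficients in $F$. For $q_0\in F^\times$, let $J_{q_0}$ be the $\mathcal P_0$-span of the elements $\operatorname{rel}_\lambda(s^m)|_{q=q_0}$, for circuits with $\langle\theta,\lambda\rangle>0$.

**Theorem B.** *Assume in addition that tautological classes span $K(X)$, as they do for all Nakajima varieties [MN]. For every $q_0\in F^\times$, the map $\tau\mapsto\widehat V^\tau|_{q=q_0}$ induces an isomorphism*
$$\mathcal P_0[s^{\pm1}]^W/\{\tau:\delta\Delta\tau\in J_{q_0}\}\ \cong\ K(X)\otimes\mathcal P_0 .$$
*For $q_0=1$ this is a ring isomorphism onto the Bethe algebra, and $J_1$ is the ideal generated by the finitely many elements $e_{-\lambda}-\zeta^\lambda e_\lambda$, for circuits with $\langle\theta,\lambda\rangle>0$.*

Let $\Omega\supset\mathcal P_0$ be an algebraically closed field. Call $s\in T_G(\Omega)$ a *Bethe solution* if $e_{-\lambda}(s)=\zeta^\lambda e_\lambda(s)$ for all circuits. These equations do not depend on $\theta$. Where no $e_\lambda$ vanishes, they are the usual Bethe equations
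$$z^\lambda\prod_i\Big(\frac{1-\hbar x_i}{1-x_i}\Big)^{\langle\chi_i,\lambda\rangle}\prod_{\alpha>0}\Big(\frac{\hbar-s^\alpha}{1-\hbar s^\alpha}\Big)^{\langle\alpha,\lambda\rangle}=1 .$$

**Corollary C.** *Under the hypotheses of Theorem B, there are finitely many Bethe solutions. Every joint eigenvalue of quantum multiplication by the quantum tautological classes has the form $\tau\mapsto\tau(s)$ for a Bethe solution $s$.*

*Conversely, every Bethe solution with $\delta(s)\Delta(s)\ne0$ gives a joint eigenvalue. If its stabilizer in $W$ is trivial, which is automatic for quivers, the dimension of the generalized eigenspace equals the multiplicity of $s$ as a solution.*

The main new statements are the presentations in Theorems A(2) and B, and the exact multiplicities in Corollary C. Rationality and the comparison of stability conditions have the antecedents listed in §1.1. Here they follow from the presentation.

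**Sources of the method.** The shape of the answer is suggested by the classical formula of Hausel and Proudfoot [HP] and by the colon ideals of Mann and Mignon [MM]. The relations $\operatorname{rel}_\lambda$ are modelled on Zhou's abelian Coulomb branch relations. Reduction to a zonotope comes from [ŠV, HLS], and the lifts in Proposition 7 are a form of the nonabelian stable envelopes of [AO, O2].

The proof has three steps. We show that an explicit hypergeometric series, with values in a finite-dimensional algebra $B$, has kernel exactly $J$. We then embed $K(X)$ in $B$. Finally we show that the embedding carries the vertex function to this series. No localization to $T$-fixed points is used.

## 2. Combinatorics

Given $\lambda\in\Lambda$, superscripts such as $M^{\ge0}$ and $M^0$ refer to $\lambda$-weights.

**Lemma 1.**

(a) *Every set of $\chi_j$ whose span contains $\theta$ generates $\Xi$.*

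(b) *If $\lambda$ is a circuit, then $\langle\theta,\lambda\rangle\ne0$ and $\langle\chi_j,\lambda\rangle\in\{0,\pm1\}$ for all $j$.*

(c) *If $\lambda\ne0$ and $\langle\theta,\lambda\rangle\le0$, then $M^{\geq0}$ contains no semistable point. The group $G$ acts freely on $M^{ss}$, so $X$ is smooth.*

*Proof.* (a) Let $g\in T_G$ be killed by all characters in the set. Let $W'$ be generated by the reflections in the roots $\alpha$ with $\alpha(g)=1$. This group fixes $g$, so it permutes the weights of $N$ that are trivial on $g$. Averaging over $W'$ fixes $\theta$ and kills all those roots. Hence $\theta$ is in the span of the weights of $N$ that are trivial on $g$. By (H1), $g=1$.

(b) The $\chi_j$ orthogonal to $\lambda$ do not generate $\Xi$, so $\theta\notin\lambda^\perp$. Adding any $\chi_j\notin\lambda^\perp$ gives a spanning set, which generates $\Xi$ by (a). Since $\lambda$ is primitive, $\langle\chi_j,\lambda\rangle=\pm1$.

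(c) If $m\in M^{\ge0}$ is semistable, then $\theta$ is a nonnegative combination of the weights occurring in $m$. If also $\langle\theta,\lambda\rangle\le0$, only weights in $\lambda^\perp$ can appear in this combination, contradicting (H1).

Thus semistable points are stable and have finite stabilizers. An element of such a stabilizer can be conjugated into $T_G$, and is then trivial by (H1). ∎

A circuit $\lambda$ *conforms* to $\nu\in\Lambda_{\mathbb R}$ if each $\langle\chi_j,\lambda\rangle$ is zero or has the same sign as $\langle\chi_j,\nu\rangle$. These sign conditions define a pointed polyhedral cone containing $\nu$, whose extreme rays are spanned by circuits. Hence every $\nu\neq0$ is a positive combination of circuits conforming to it.

Identify $\Xi_{\mathbb Q}$ with $\Lambda_{\mathbb Q}$ by a rational $W$-invariant inner product. For $m\in\Xi$, let $\pi(m)$ be the nearest point of $\nabla$, and put $\nu(m)=m-\pi(m)$. Only finitely many lattice points lie within a given distance of $\nabla$, so we may argue by induction on this distance.

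**Lemma 2.** *Let $\nu=\nu(m)\ne0$, and let $A$ be a nonempty set of indices $j$ with $\langle\chi_j,\nu\rangle\ne0$. Then*
$$m_A=m-\sum_{j\in A}\operatorname{sgn}\langle\chi_j,\nu\rangle\,\chi_j$$
*is strictly closer to $\nabla$ than $m$ is.*

*Proof.* The point $\pi(m)=\eta+\sum t_j\chi_j$ maximizes $\langle\cdot,\nu\rangle$ on $\nabla$. So $t_j=1$ when $\langle\chi_j,\nu\rangle>0$, and $t_j=0$ when $\langle\chi_j,\nu\rangle<0$. It follows that $m_A-\nu\in\nabla$.

This point is at distance $|\nu|$ from $m_A$. It does not maximize $\langle\cdot,\nu\rangle$ on $\nabla$, so it is not the nearest point to $m_A$. ∎

For $m\notin\nabla$, choose a circuit $\lambda$ conforming to $\nu(m)$, and put $m'=m-\sum_{\langle\chi_j,\lambda\rangle>0}\chi_j$. By Lemma 2,
$$s^{m'}e_{\pm\lambda}=\epsilon_\pm s^m+(\text{monomials closer to }\nabla),\qquad \epsilon_\pm\in k^\times .\tag{2}$$
Using Lemma 1(b), the ratio of these units is
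$$\epsilon_+/\epsilon_-=\prod_{\langle\chi_j,\lambda\rangle>0}v_j/u_j=\hbar^{\,n_\lambda-\langle2\rho,\lambda\rangle}.\tag{3}$$

Let $I\subset F[s^{\pm1}]$ be the ideal generated by the $e_\lambda$ for circuits with $\langle\theta,\lambda\rangle<0$. Put $B=F[s^{\pm1}]/I$.

**Lemma 3.**

(a) *If $d\in\Lambda$ is nonzero and $e_d\notin I$, then $d$ is a positive combination of circuits on which $\theta$ is positive.*

(b) *The map $F[\nabla]\to B$ is an isomorphism.*

*Proof.* (a) If $\lambda$ conforms to $d$, then $e_\lambda$ divides $e_d$.

(b) Replace the coefficients of $s^{\chi_j}$ in $u_j$ and $v_j$ by independent invertible variables. This defines an algebra $\widetilde B$ over a Laurent polynomial ring. For each circuit, one of $e_{\pm\lambda}$ is a defining relation. So (2) shows that the monomials in $\nabla$ span $\widetilde B$.

Call a set of $r$ indices a *basis* if the corresponding $\chi_j$ are linearly independent. By Lemma 1(a), they then form a $\mathbb Z$-basis of $\Xi$. The zonotope $\nabla-\eta$ is tiled by lattice translates of the parallelepipeds of the bases, each used once [Sh]. By the choice of $\eta$, each shifted tile contains exactly one lattice point, in its interior. So $|\nabla\cap\Xi|$ is the number of bases.

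For a given basis, write $\theta=\sum t_j\chi_j$. All $t_j$ are nonzero by Lemma 1(a). Consider the point of the torus defined by $u_j=1$ for $t_j>0$ and $v_j=1$ for $t_j<0$. If $\langle\theta,\lambda\rangle<0$, then some $t_j\langle\chi_j,\lambda\rangle$ is negative, so $e_\lambda$ vanishes at this point. Different bases give different points, because the coefficients are independent.

Hence the generic rank of $\widetilde B$ is at least $|\nabla\cap\Xi|$. The spanning set is therefore a basis of $\widetilde B$, and it remains one after specialization to $B$. ∎

## 3. A hypergeometric series with kernel $J$

For $D\in\mathbb Z$ put $(y)_D=(y;q)_\infty/(q^Dy;q)_\infty$. Define
$$b_d=\prod_j\frac{(v_j)_{\langle\chi_j,d\rangle}}{(qu_j)_{\langle\chi_j,d\rangle}},\qquad \mathcal H(f)=\sum_{d\in\Lambda}\zeta^d\,b_d(s)\,f(q^ds)\in B\otimes\mathcal N .$$

To see that this is well defined, let $\Sigma$ be the multiplicative set generated by all $1-q^ay$, where $a\ne0$ and $y$ is a character of $T_G\times T$. Since $B$ is finite-dimensional over $F$, the elements of $\Sigma$ are invertible in $B\otimes F(q)$.

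The denominator of $b_d$ lies in $\Sigma$, and its numerator is divisible by $e_d$. By Lemma 3(a), only finitely many terms survive below each $\theta$-degree, and
$$\mathcal H(f)=f+O(z)\qquad(f\in F[s^{\pm1}]).\tag{4}$$
We extend $\mathcal H$ linearly over $\mathcal N$.

**Proposition 4.** *We have $\mathcal O[s^{\pm1}]=\mathcal O[\nabla]\oplus J$. The map $\mathcal H$ kills $J$ and restricts to an isomorphism $\mathcal N[\nabla]\to B\otimes\mathcal N$.*

*Proof.* For a circuit $\lambda$, Lemma 1(b) gives, factor by factor,
$$b_{d+\lambda}(s)\,e_{-\lambda}(q^{d+\lambda}s)=b_d(s)\,e_\lambda(q^ds).$$
Shifting the summation index by $\lambda$ therefore gives $\mathcal H(\operatorname{rel}_\lambda f)=0$.

By (4) and Lemma 3(b), $\mathcal H$ is an isomorphism on $\mathcal N[\nabla]$. In particular $\mathcal O[\nabla]\cap J=0$.

For $m\notin\nabla$, equations (2) and (3) give
$$\operatorname{rel}_\lambda(s^{m'})=\epsilon_-\big(1-q^{\langle m',\lambda\rangle}\hbar^{n_\lambda}z^\lambda\big)s^m+(\text{monomials closer to }\nabla).\tag{5}$$
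The coefficient of $s^m$ is a unit of $\mathcal O$. Repeated use of (5) reduces every Laurent polynomial to $\mathcal O[\nabla]$ modulo $J$. ∎

This proves Theorem A(1).

## 4. Embedding $K(X)$ in $B$

We write $G_i^H$ for the K-theory of $H$-equivariant coherent sheaves. We use its standard properties [Th; CG, Ch. 5]: the localization sequence, homotopy invariance for torsors under vector bundles, induction from subgroups, and restriction to a Levi factor. For a representation $U$, put $\operatorname{Eu}(U)=\prod(1-y^{-1})$, the product being over its weights.

For $\lambda\in\Lambda$, let $L\subset P$ be the subgroups with Lie algebras $\mathfrak g^0\subset\mathfrak g^{\ge0}$. Put
$$Z^0=Z\cap M^0,\qquad \mathcal G_\lambda=G_0^{L\times T}(Z^0)\otimes_{R(T)} F .$$
Pushforward to $M^0$ gives a map $p_\lambda:\mathcal G_\lambda\to F[s^{\pm1}]^{W_L}$. For $\lambda=0$ we write $\mathcal G$ and $p$. Restriction $\mathcal G\to K(X)$ is surjective. We will use the following observation:
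$$\text{for }\beta\in\mathcal G,\text{ every }\lambda\text{-homogeneous component of }p(\beta)\text{ lies in }p_\lambda(\mathcal G_\lambda).\tag{6}$$
Indeed, derived restriction along $M^0\subset M$ sends $\beta$ to a class in $\mathcal G_\lambda$ with the same pushforward. That class splits by $\lambda$-weight, because $\lambda$ is central in $L$ and acts trivially on $M^0$.

### 4.1. Induced classes

On $Z^0\times M^{>0}\subset M^{\ge0}$, the moment map takes values in $\hbar^{-1}(\mathfrak g^*)^{>0}$. Given $\gamma\in\mathcal G_\lambda$, pull it back to $Z^0\times M^{>0}$ and tensor with the Koszul complex of this section. Then push forward along the proper map $G\times_P(Z\cap M^{\ge0})\to Z$. Call the result $\operatorname{Ind}_\lambda\gamma\in\mathcal G$.

The Weyl character formula gives
$$p(\operatorname{Ind}_\lambda\gamma)=\sum_{w\in W/W_L}w\big(h_\lambda\, p_\lambda(\gamma)\big),\qquad h_\lambda=\frac{\operatorname{Eu}(M^{<0})\prod_{\langle\alpha,\lambda\rangle<0}(1-\hbar s^\alpha)}{\prod_{\langle\alpha,\lambda\rangle>0}(1-s^\alpha)} .\tag{7}$$
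Clearly $wh_\lambda=h_{w\lambda}$. Comparing factors shows that the numerator of $h_\lambda$ is a signed monomial times $e_\lambda$. Consequently
$$\delta h_\lambda=(\text{a }\lambda\text{-homogeneous Laurent polynomial})\cdot e_\lambda .\tag{8}$$

**Lemma 5.** *The kernel of $\mathcal G\to K(X)$ is spanned by the classes $\operatorname{Ind}_\lambda\gamma$ with $\lambda\ne0$ and $\langle\theta,\lambda\rangle\le0$.*

*Proof* (compare [O2, §2.3]). These classes lie in the kernel by Lemma 1(c).

For the converse, use the Kempf–Hesselink stratification of the unstable locus of $M$ [Ho]. It has finitely many $G\times T$-stable strata, ordered so that initial unions are closed. Each stratum $S$ comes with a cocharacter $\lambda$ satisfying $\langle\theta,\lambda\rangle<0$ and an open $L\times T$-stable subset $U\subset M^0$. The proper map $G\times_PM^{\ge0}\to\overline S$ restricts over $S$ to an isomorphism
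$$G\times_P(U\times M^{>0})\cong S .$$

In particular, the stabilizer of $m_0\in U$ lies in $P$. So for $a>0$ the action map $\mathfrak g^{-a}\to M^{-a}$ at $m_0$ is injective. Its transpose $d\mu_{m_0}:M^a\to(\mathfrak g^*)^a$ is therefore surjective.

The weight-$a$ component of $\mu(m_0+m_1+\cdots)$ is $d\mu_{m_0}(m_a)$ plus terms in $m_1,\dots,m_{a-1}$. Hence $Z\cap(U\times M^{>0})$ is an iterated torsor under $L\times T$-equivariant vector bundles over $Z^0\cap U$. Moreover, the positive-weight equations cut it out transversally in each fibre.

It follows that the restriction of $\operatorname{Ind}_\lambda\gamma$ from $Z\cap\overline S$ to $Z\cap S$ is induced from the flat pullback of $\gamma|_{Z^0\cap U}$. By homotopy invariance, every class on $Z\cap S$ has this form. Induction over the strata, using the localization sequence, finishes the proof. ∎

### 4.2. Injectivity of the pushforward

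The next proof adapts the torsion-freeness arguments of [SV, Da, VV] for quivers. See [Gu] for general cotangent representations in Borel–Moore homology.

**Lemma 6.** *The map $p$ is injective.*

*Proof.* Put $H=G\times T$. On $M\oplus\hbar\mathfrak g$ consider the invariant function
$$\langle\mu(n,n^*),\varphi\rangle=\langle n^*,\varphi n\rangle .$$
Let $Y$ be the locus where it equals $1$. Put $Z'=\{(n,\varphi):\varphi n=0\}\subset N\oplus\hbar\mathfrak g$.

The projections from $Y$ to $M\setminus Z$ and to $(N\oplus\hbar\mathfrak g)\setminus Z'$ are torsors under vector bundles. The localization sequences therefore give isomorphisms of $R(H)$-modules
$$\ker\big(G_0^H(Z)\to R(H)\big)\cong\operatorname{coker}\big(G_1^H(\mathrm{pt})\to G_1^H(Y)\big)\cong\ker\big(G_0^H(Z')\to R(H)\big).$$
The class $\operatorname{Eu}(M)$ vanishes on $M\setminus\{0\}$, so it kills these modules. It suffices to show that $\operatorname{Eu}(M)$ acts injectively on $G_0^H(Z')\otimes F$.

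The locus where $\varphi$ is not nilpotent has a finite stratification such that, on each stratum, some homogeneous invariant polynomial in $\varphi$ of degree $a>0$ is invertible. All groups $G_i^H$ of that stratum are killed by $1-\hbar^a\in F^\times$. So we may replace $Z'$ by its closed subset where $\varphi$ is nilpotent.

Stratify this subset by the finitely many nilpotent orbits $H/H_\varphi$. Each stratum is a vector bundle over its orbit. By dévissage, its groups $G_i^H$ are $R(H_\varphi)\otimes K_i(\mathbb C)$. Thus $G_1^H$ of a stratum is generated by products of classes in $G_0^H$ with constants, and such classes extend to the closure. The boundary maps to $G_0^H$ therefore vanish. We obtain a filtration of $G_0^H(Z')\otimes F$ with quotients $R(H_\varphi)\otimes_{R(T)} F$.

The cocharacter $\sigma$ of (H2) is central in every $H_\varphi$, so it grades $R(H_\varphi)$. Since $M^\sigma=0$, the top component of $\operatorname{Eu}(M)$ in this grading is a signed character, hence a unit. So $\operatorname{Eu}(M)$ acts injectively on every quotient of the filtration. ∎

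### 4.3. The embedding

Put $E=\delta\,p(\mathcal G)\cap F[\nabla]$. This space does not depend on $\theta$.

**Proposition 7.** *The rule $\iota(\beta|_X)=\delta\,p(\beta)\bmod I$ defines an injective $F[s^{\pm1}]^W$-linear map $\iota:K(X)\to B$. The isomorphism $F[\nabla]\cong B$ identifies $E$ with the image of $\iota$.*

*Proof.* If $\lambda\neq0$ and $\langle\theta,\lambda\rangle\le0$, then every $e_{w\lambda}$ lies in $I$ by Lemma 3(a). So $\iota$ is well defined by (7), (8) and Lemma 5.

*Claim: every class in $K(X)$ has a lift $\beta\in\mathcal G$ with $\delta p(\beta)\in F[\nabla]$.*

Consider the twisted action
$$w\circ f=\delta\, w(f/\delta),\qquad w\circ s^m=\operatorname{sgn}(w)\,s^{\rho+w(m-\rho)} .$$
The polytope $\nabla-\rho$ is $W$-invariant. So this action preserves the distance of exponents from $\nabla$, and it replaces $\nu(m)$ by $w\nu(m)$.

Take any lift $\beta$ and put $f=\delta p(\beta)$. This polynomial is invariant under the twisted action. Suppose $f\notin F[\nabla]$. Choose an exponent $m_0$ of $f$ at maximal distance from $\nabla$, and put $\nu=\nu(m_0)$. Let $f_\nu$ be the sum of the terms of $f$ whose exponents satisfy $\nu(m)=\nu$. Then $w\circ f_\nu=f_{w\nu}$.

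Let $\lambda\in\Lambda$ be a positive multiple of $\nu$, and write "top" for the component of highest $\lambda$-degree. Every exponent $m$ of $f$ satisfies
$$\langle m,\nu\rangle=\langle\pi(m),\nu\rangle+\langle\nu(m),\nu\rangle\le\max_\nabla\langle\cdot,\nu\rangle+|\nu|^2,$$
with equality exactly when $\nu(m)=\nu$. Hence $f_\nu=\operatorname{top}(f)$. By (6),
$$f_\nu=\operatorname{top}(\delta)\,p_\lambda(\gamma)\qquad\text{for some }\gamma\in\mathcal G_\lambda=\mathcal G_{-\lambda}.$$

Choose $\lambda'=\pm\lambda$ with $\langle\theta,\lambda'\rangle\le0$. The top terms of the numerator and denominator of $h_{\lambda'}$ are signed determinants of representations of $L\times T$. Their ratio $t$ is thus a signed character of $L\times T$.

The class $\beta'=\operatorname{Ind}_{\lambda'}(t^{-1}\gamma)$ restricts to zero on $X$. By (7) and (8),
$$\delta p(\beta')=\sum_{w\in W/W_L}w\circ\Big(f_\nu\,\frac{e_{\lambda'}}{\operatorname{top}(e_{\lambda'})}\Big).$$
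By Lemma 2, the right side is $\sum_{w\in W/W_L}f_{w\nu}$ plus monomials at distance less than $|\nu|$ from $\nabla$.

The stabilizer of $\nu$ is $W_L$. So replacing $\beta$ by $\beta-\beta'$ removes all the $f_{w\nu}$ and introduces only closer monomials. This process terminates, which proves the claim.

The claim identifies $E$ with the image of $\iota$. Suppose $\iota(\beta|_X)=0$, with $\beta$ as in the claim. Then $\delta p(\beta)\in F[\nabla]\cap I=0$, so $\beta=0$ by Lemma 6. ∎

In particular $K(X)$ is finite-dimensional, and the $W$-invariant elements of $\Sigma$ act invertibly on $K(X)\otimes F(q)$. Every element of $\Sigma$ divides a $W$-invariant one. We may therefore use denominators from $\Sigma$ in (7) and in the definition of $\iota$.

## 5. Proof of Theorem A

The vertex function is defined by localization for the torus $\mathbb C_q^\times$ rotating $\mathbb P^1$, on the space of quasimaps nonsingular at $\infty$. We recall the fixed loci ([O1, §7.2] for quivers, [W] for general $G$). They are indexed by $d\in\Lambda/W$. In the notation of §4 with $\lambda=d$, the fixed locus is
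$$(Z\cap M^{\ge0})^{ss}/P,$$
and evaluation at $\infty$ is the natural map to $X$.

A weight $y$ of $d$-degree $D$ gives a line bundle on $\mathbb P^1$ with fibre $y$ at $\infty$, fibre $q^Dy$ at $0$, and Euler characteristic $y(1-q^{D+1})/(1-q)$. Thus the descendent contributes $\tau(q^ds)$.

The virtual tangent complex $T^{\rm vir}$ is the cohomology on $\mathbb P^1$ of the complex associated with $\mathfrak g\to M\to\hbar^{-1}\mathfrak g^*$. Its fixed part is
$$\mathfrak g^{\ge0}\to M^{\ge0}\to\hbar^{-1}(\mathfrak g^*)^{\ge0}.$$
So the virtual structure sheaf of the fixed locus is the Koszul class of $\mu$ on the smooth variety $(M^{\ge0})^{ss}/P$.

Let $\kappa_d\in\mathcal G_d$ be the Koszul class of $\mu:M^0\to\hbar^{-1}(\mathfrak g^*)^0$. Then
$$p_d(\kappa_d)=\Delta_L:=(1-\hbar)^r\prod_{\langle\alpha,d\rangle=0}(1-\hbar s^\alpha).$$
The localization formula reads
$$V^\tau=\sum_{d\in\Lambda/W}z^d\,\operatorname{Ind}_d\big(\omega_d\,\tau(q^ds)\,\kappa_d\big)\big|_X .\tag{9}$$
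Here $\omega_d$ combines the inverse Euler class of the moving part of $T^{\rm vir}$, the twist $\det(T^{\rm vir}-TX)^{-1/2}$, and the rescaling from $Q$ to $z$. Its denominator lies in $\Sigma$.

We now compute $\omega_d$. Apply $\operatorname{Eu}^{-1}\cdot\det^{-1/2}$ formally to the whole class $T^{\rm vir}-TX$. A pair of weights $y,\ \hbar^{-1}y^{-1}$ of degrees $D,-D$ contributes
$$(-q^{1/2}\hbar^{-1/2})^D\,\frac{(\hbar y)_D}{(qy)_D}.$$
After rescaling, the total is the rational function
$$c_d=\prod_i\frac{(\hbar x_i)_{\langle\chi_i,d\rangle}}{(qx_i)_{\langle\chi_i,d\rangle}}\prod_{\alpha\in\Phi}\frac{(qs^\alpha)_{\langle\alpha,d\rangle}}{(\hbar s^\alpha)_{\langle\alpha,d\rangle}} .$$
The fixed part of $T^{\rm vir}-TX$ is $-M^{<0}+\mathfrak g^{<0}+\hbar^{-1}(\mathfrak g^*)^{<0}$. Therefore
$$c_d=\frac{\omega_d\operatorname{Eu}(M^{<0})}{\prod_{\langle\alpha,d\rangle>0}(1-s^\alpha)(1-\hbar s^\alpha)},\qquad\text{that is,}\qquad h_d\,\omega_d\,\Delta_L=\Delta\,c_d .\tag{10}$$

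Next we claim that
$$z^d\,c_d(s)\,(\delta\Delta)(s)=\zeta^d\,b_d(s)\,(\delta\Delta)(q^ds).\tag{11}$$
The factors coming from $N$ agree on the two sides. For a pair of roots $\pm\alpha$ with $\alpha>0$, put $y=s^\alpha$ and $D=\langle\alpha,d\rangle$. This pair contributes to $c_d(s)\,(\delta\Delta)(s)/(\delta\Delta)(q^ds)$ the factor
$$\frac{(y)_D\,(q/y)_{-D}}{(q\hbar y)_D\,(q\hbar/y)_{-D}}=\hbar^D\,\frac{(\hbar^{-1}y)_D}{(q\hbar y)_D}.$$
The equality follows from $(y)_D(q/y)_{-D}=(-y)^Dq^{D(D-1)/2}$, applied to $y$ and to $\hbar^{-1}y$. This proves (11).

Apply $\iota$ to (9), and use (7), (10), (11) and $wc_d=c_{wd}$. We obtain
$$\iota(V^\tau)=\sum_{d\in\Lambda}z^d\,\delta\Delta\,c_d\,\tau(q^ds)=\mathcal H(\delta\Delta\tau).\tag{12}$$
Since $\iota$ is injective, Proposition 4 now gives **Theorem A(2)**, over both $\mathcal O$ and $\mathcal N$.

For part 3, we first show that
$$\mathcal H(f)\in\iota(K(X))\otimes\mathcal N\qquad\text{for every }f=\delta p(\beta),\ \beta\in\mathcal G.\tag{13}$$
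The quotient $\Delta(q^ds)/\Delta_L$ lies in $\Sigma$. So by (6) there is a class $\gamma_d$ in the localization of $\mathcal G_d[q^{\pm1}]$ with
$$p_d(\gamma_d)=\Delta_L\cdot\big(p(\beta)/\Delta\big)(q^ds).$$
The computation that gave (12) shows that $z^d\,\iota(\operatorname{Ind}_d(\omega_d\gamma_d)|_X)$ is the contribution of the orbit $Wd$ to $\mathcal H(f)$. This proves (13).

Define $\Psi_\theta=\iota^{-1}\circ\mathcal H$ on $E\otimes\mathcal N$. By (4) and Proposition 7 its constant term is an isomorphism, so $\Psi_\theta$ is an isomorphism.

Let $f\in\delta p(\mathcal G)$. Then $\mathcal H(\operatorname{red}f)=\mathcal H(f)$ lies in $\mathcal H(E\otimes\mathcal N)$. Since $\mathcal H$ is injective on $\mathcal N[\nabla]$, we get $\operatorname{red}f\in E\otimes\mathcal N$. By Proposition 4, its coefficients lie in $\mathcal O\otimes_kF$.

Apply this to $\delta\Delta\tau=\delta p(\tau\kappa_0)$, and to $s^\xi f$ for $f\in E$. The two formulas of **Theorem A(3)** then follow from (12) and from the identity
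$$\mathcal H(s^\xi f)(z)=s^\xi\,\mathcal H(f)(q^\xi z).\qquad∎$$

## 6. The capped vertex and the Bethe algebra

We use two standard facts, recalled in [Z, §5.3].

* The capped vertex $\widehat V^\tau$ is obtained from $V^\tau$ by a linear operator independent of $\tau$. It equals $\tau|_X+O(z)$, and its coefficients are Laurent polynomials in $q^{1/2}$ [O1, §7].
* The map $\tau\mapsto\widehat V^\tau|_{q=1}$ is a ring homomorphism to the Bethe algebra [SZ, Lemma 4.16].

When specializing $q$ to $q_0$ we fix a square root of $q_0$.

*Proof of Theorem B.* Let $\mathcal P\subset\mathcal N$ be the ring of series $c_0+O(z)$ with coefficients in $F[q^{\pm1}]$. Let $J^+$ be the $\mathcal P$-span of the $\operatorname{rel}_\lambda(s^m)$, for circuits with $\langle\theta,\lambda\rangle>0$.

In the division step (5), use whichever of $\operatorname{rel}_{\pm\lambda}(s^{m'})$ has its circuit positive on $\theta$. By (2), the coefficient of $s^m$ is then a unit of $\mathcal P$. Hence
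$$\mathcal P[s^{\pm1}]=\mathcal P[\nabla]\oplus J^+ .$$
This decomposition survives any base change. Taking constant terms in $z$ gives $F[s^{\pm1}]=F[\nabla]\oplus I$. Setting $q=q_0$ gives
$$\mathcal P_0[s^{\pm1}]=\mathcal P_0[\nabla]\oplus J_{q_0}.\tag{14}$$
Let $\operatorname{red}_0$ be the projection to the first summand in (14).

Choose $\tau_1,\dots,\tau_n\in F[s^{\pm1}]^W$ restricting to a basis of $K(X)$. The $V^{\tau_a}$ form a basis of $K(X)\otimes\mathcal N$. So each $\tau\in F[s^{\pm1}]^W$ has an expansion $V^\tau=\sum_a g_a(\tau)V^{\tau_a}$ with $g_a(\tau)\in\mathcal N$. The first fact above and Theorem A(2) give
$$\widehat V^\tau=\sum_ag_a(\tau)\,\widehat V^{\tau_a},\qquad \operatorname{red}(\delta\Delta\tau)=\sum_ag_a(\tau)\operatorname{red}(\delta\Delta\tau_a).\tag{15}$$

The constant terms of the vectors $\operatorname{red}(\delta\Delta\tau_a)\in\mathcal P[\nabla]$ are the $\iota(\tau_a|_X)$. These do not involve $q$, and they are linearly independent by Proposition 7. Some maximal minor of these vectors is therefore a unit of $\mathcal P$. By Cramer's rule, $g_a(\tau)\in\mathcal P$.

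We may thus set $q=q_0$ in (15). The $\widehat V^{\tau_a}|_{q=q_0}$ form a basis of $K(X)\otimes\mathcal P_0$, and the $\operatorname{red}_0(\delta\Delta\tau_a)$ are linearly independent. Hence the two $\mathcal P_0$-linear maps
$$\tau\mapsto\widehat V^\tau|_{q=q_0},\qquad\tau\mapsto\operatorname{red}_0(\delta\Delta\tau)$$
have the same kernel, and the first is surjective. By (14), this kernel is $\{\tau:\delta\Delta\tau\in J_{q_0}\}$.

At $q=1$ we have $\operatorname{rel}_\lambda(f)=(e_{-\lambda}-\zeta^\lambda e_\lambda)f$. The second fact above completes the proof. ∎

*Proof of Corollary C.* Let $\mathfrak b\subset\Omega[s^{\pm1}]$ be the ideal generated by $e_{-\lambda}-\zeta^\lambda e_\lambda$ for all circuits. The generators for $\lambda$ and $-\lambda$ are proportional. So $C=\Omega[s^{\pm1}]/\mathfrak b$ is finite-dimensional by (14).

By (11) at $q=1$, the generator for $\lambda$ equals $e_{-\lambda}\cdot(1-z^\lambda c_\lambda|_{q=1})$. We have $wc_\lambda=c_{w\lambda}$. Also $we_{-\lambda}$ is a unit times $e_{-w\lambda}$, by the comparison with the numerator of $h_{-\lambda}$ in §4.1. Hence $\mathfrak b$ is $W$-stable.

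By Theorem B, the Bethe algebra over $\Omega$ is
$$C^W/\{\tau\in C^W:\delta\Delta\tau=0\text{ in }C\}.$$
It is a quotient of $C^W$, so each of its points is the orbit of a Bethe solution. It agrees with $C^W$ after inverting the invariant element $\delta(s)\delta(s^{-1})\Delta(s)$. So every solution with $\delta\Delta\ne0$ gives a point.

At a free orbit $Ws$, the local ring of $C^W$ is the local ring of $C$ at $s$. Finally, the generalized eigenspaces of a finite-dimensional commutative algebra acting on itself are its local rings. ∎

**Example.** Let $X=T^*\mathrm{Gr}(2,n)$ with the full torus, so that $N$ has weights $s_1/a_i$ and $s_2/a_i$. The circuits are $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,1)$. At the point $(s_1,s_2)=(a_i,\hbar^{-1}a_i)$ all six $e_\lambda$ vanish, so this is a Bethe solution with $\delta\neq0$. It does not give an eigenvalue, since eigenvalues tend to pairs $\{a_i,a_{i'}\}$ as $z\to0$.

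Thus the factor $\Delta$ cannot be omitted from Theorem B. Nor can it be inverted there in general, since it vanishes at a fixed point of $\operatorname{Hilb}^4(\mathbb C^2)$. We do not claim that $\delta\Delta$ is nonzero at every eigenvalue for generic $z$. Theorem B describes the algebra in either case.
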